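\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ghd}{\mathrm{GHD}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}

\title{On the proportion of empty cells in generalized Howell designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof that generalized Howell designs with block size three occur
throughout their spectrum. The proportion of empty cells in such a design is always less than $1/3$.
Abel, Bailey, Burgess, Danziger and Mendelsohn showed that the proportions which occur are dense in
$[0,5/18]$, even among designs that have the $*$-property and side $2^{2m}$ with $m$ odd. Their argument
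rests on the existence theorem for doubly resolvable nearly Kirkman triple systems and on two sporadic
designs. Ours needs only linear algebra over finite fields: we write down an array of higher index in
which the proportion can be adjusted at will, and reduce the index to one by Wilson's method of spreading
blocks, which we prove in full. The same argument gives density in all of $[0,1/3]$, which answers a
question of those authors.
\end{abstract}

{\bf Keywords:} Generalized Howell designs, doubly resolvable designs, block spreading.

{\bf MSC2020:} Primary: 05B07, 05B15; Secondary: 05B40

\section{Introduction}

Three mutually orthogonal Latin squares (MOLS), laid on top of one another, give a square array of triples
with no empty cell. A large Kirkman square is an array of triples with nearly a third of its cells empty.
Both are generalized Howell designs, and this paper concerns the designs that lie between them. General
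background can be found in~\cite{Handbook}, although none is needed for the proofs.

\subsection{Definitions and earlier work}

\begin{definition}
Let $s$ and $v$ be positive integers. A {\em generalized Howell design} (with block size three), written
$\ghd(s,v)$, is a placement of $3$-subsets of a set of $v$ symbols in the cells of an $s\times s$ array,
at most one to a cell, so that:
\begin{enumerate}
\item the triples in any one row, or in any one column, partition the set of symbols;
\item two distinct symbols share at most one cell.
\end{enumerate}
The design has the {\em $*$-property}, and is called a $\ghd^*(s,v)$, if there are $v-2s$ symbols no two of
which share a cell.
\end{definition}

Every row and column has $v/3$ filled cells, so its {\em proportion of empty cells} is $1-v/(3s)$. A symbol
shares a cell with exactly $2s$ others. Hence $v>2s$, and the proportion lies in $[0,1/3)$.

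Generalizations of Howell designs go back to Deza and Vanstone~\cite{DezaVanstone} and Rosa~\cite{Rosa}.
For block size three, the emptiest designs are the Kirkman squares ($v=2s+1$) and the doubly resolvable
nearly Kirkman triple systems, or DRNKTSs ($v=2s+2$). Their existence was determined, up to finitely many
orders, in~\cite{CLLM} and~\cite{ACCLWW} respectively. Abel, Bailey, Burgess, Danziger and
Mendelsohn~\cite{ABBDM} took up the range between the two extremes, and their main result on it is the
following.

\begin{theorem}[Abel et al.\ {\cite[Section 5]{ABBDM}}] \label{old}
For every $\pi\in[0,5/18]$ and every $\varepsilon>0$, some $\ghd^*(2^{2m},v)$ with $m$ odd has a proportion
of empty cells that differs from $\pi$ by less than $\varepsilon$.
\end{theorem}

The proof in~\cite{ABBDM} uses a recursive construction on pairwise balanced designs, which extends ones of
Stinson~\cite{Stinson} and Vanstone~\cite{Vanstone}. It is applied first to resolvable transversal designs,
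with MOLS, a $\ghd^*(8,18)$ from~\cite{Finland} and a $\ghd^*(8,21)$ from~\cite{WangDu} as ingredients. It is
then applied to affine planes, with the resulting designs, MOLS and an infinite family of DRNKTSs as
ingredients. The last of these come from the existence theorem of~\cite{ACCLWW}, which itself takes many
direct and recursive constructions. Density in the whole of $[0,1/3)$ is left in~\cite{ABBDM} as an open
problem.

\subsection{Outline of the proof}

We prove Theorem~\ref{old}, with $1/3$ in place of $5/18$, without assuming the existence of any design;
see Theorem~\ref{main}.

The idea is to work first with index $q$, so that each symbol occurs $q$ times in every row and column, and
a cell has room for $q$ entries. Begin with $q$ copies of a pair of MOLS. Each cell then holds $q$ pairs,
and these could be completed to triples with new symbols. Now, in every cell off the diagonal, exchange six
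pairs for four triples. Both use twelve symbol occurrences, and the triples can be chosen so that the rows
and columns stay balanced. Each exchange frees two of the $q$ places in the cell, and it can be made up to
$q/6$ times. It remains to reduce the index to one without changing the proportion of free places. For this
we use a construction of Wilson~\cite{Wilson}.

The paper~\cite{ABBDM} also has two separate existence theorems, for designs with exactly one and exactly
two empty cells in each row. These depend on tables of small designs, and we do not reprove them here.

\section{Terminology}

A {\em packing of index $q$} is a pair $(X,\cB)$, where $\cB$ is a finite list of subsets of a finite set
$X$, called {\em blocks}, and any two points of $X$ lie together in at most $q$ blocks. Repeated subsets
count as different blocks. A pair of points that lies in exactly $q$ blocks is {\em saturated}. A
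{\em resolution class} is a set of blocks that partitions $X$.

As is usual for MOLS, we treat the rows and columns of an array as points in their own right.

\begin{definition}
An {\em $(s,q,f)$-template} is a packing of index $q$ on a disjoint union $X=R\cup C\cup P$, where
$|R|=|C|=s$ and $|P|=2s$, such that:
\begin{enumerate}
\item[(T1)] every block has one point in $R$, one point in $C$, and either two or three points in $P$
(the block is {\em short} or {\em long} accordingly);
\item[(T2)] every pair with one point in $R\cup C$ and the other in $P$ is saturated;
\item[(T3)] the short blocks can be partitioned into $f$ resolution classes.
\end{enumerate}
\end{definition}

A template of index one becomes a GHD by the standard device of adding infinite points.

\begin{lemma} \label{complete}
If there exists an $(s,1,f)$-template, then there exists a $\ghd^*(s,2s+f)$.
\end{lemma}

\begin{proof}
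For $1\le i\le f$, add a new symbol $\infty_i$ to all the blocks of the $i$th resolution class in (T3).
Every block now consists of some $r\in R$, some $c\in C$ and a triple from
$P\cup\{\infty_1,\ldots,\infty_f\}$. Put this triple in cell $(r,c)$.

Since the index is one, no cell receives two triples, and two symbols of $P$ share at most one cell. By
(T2), each symbol of $P$ occurs exactly once in each row and column. The symbol $\infty_i$ lies in exactly
one block with each point of $R\cup C\cup P$. So it too occurs exactly once in each row and column, and it
shares one cell with each symbol of $P$. Finally, no two of the $f$ new symbols share a cell, which gives
the $*$-property.
\end{proof}

\section{Construction methods}

\subsection{Exchanging pairs for triples}

\begin{lemma} \label{exchange}
Let $g\ge5$ be a prime power, and let $q\ge 1$ and $j$ be integers with $0\le 6j\le q$. Then there exists a
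$(g,q,f)$-template with $f=gq-6j(g-1)$.
\end{lemma}

\begin{proof}
Take four copies of $\F_g$, and write the copies of an element $a$ as $a_R$, $a_C$, $a_0$ and $a_1$. The
first two copies are $R$ and $C$, and the other two form $P$. Fix distinct
$\alpha,\beta,\gamma\in\F_g\setminus\{0,1\}$. For all $r,t\in\F_g$, take the short block
\[
\{\,r_R,\ (r+t)_C,\ (r+\alpha t)_0,\ (r+\beta t)_1\,\}
\]
$q$ times if $t=0$, and $q-6j$ times if $t\ne0$. If $t\neq0$, also take $j$ copies of each of the four long
blocks
\[
\{\,r_R,\ (r+t)_C,\ (r+\alpha t)_{i_1},\ (r+\beta t)_{i_2},\ (r+\gamma t)_{i_3}\,\},
\qquad i_1i_2i_3\in\{000,011,101,110\}.
\]
Clearly (T1) holds. For fixed $t$, one short block for each $r\in\F_g$ gives a resolution class. The short
blocks therefore fall into $q+(g-1)(q-6j)=f$ resolution classes, and (T3) holds.

We now count the blocks through a pair of points. The five expressions
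\[
r,\quad r+t,\quad r+\alpha t,\quad r+\beta t,\quad r+\gamma t
\]
are all equal if $t=0$, and all different otherwise. So two copies of the same element $a$ lie only in the
$q$ blocks with $(r,t)=(a,0)$. If $a\ne b$, then any two of the expressions take the values $a$ and $b$, in
that order, for exactly one $(r,t)$, and here $t\ne0$. Also, among the four words $i_1i_2i_3$, exactly two
have a given digit in a given position, and exactly one has given digits in two given positions. Thus for
$a\neq b$ and $i\in\{0,1\}$ the counts are as follows, the first factor for long blocks being the number of
choices of positions.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lccc} \hline
\text{Pair} & \text{Short blocks} & \text{Long blocks} & \text{Total}\\ \hline
\{a_R,b_i\}\text{ or }\{a_C,b_i\} & q-6j & 3\cdot 2j & q\\
\{a_0,b_1\} & q-6j & 6\cdot j & q\\
\{a_i,b_i\} & 0 & 6\cdot j & 6j\\
\{a_R,b_C\} & q-6j & 1\cdot 4j & q-2j\\ \hline
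\end{array}
\]
Pairs inside $R$ or inside $C$ lie in no block. No total exceeds $q$, and the first line gives (T2).
\end{proof}

\begin{example}
Let $g=5$, $q=7$, $j=1$ and $(\alpha,\beta,\gamma)=(2,3,4)$. The blocks through $0_R$ are shown below as
one row of an array, with columns $0_C,\ldots,4_C$. The other rows are its translates.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|} \hline
 & 2_03_1 & 4_01_1 & 1_04_1 & 3_02_1\\
0_00_1 & 2_03_04_0\ \ 2_03_14_1 & 4_01_03_0\ \ 4_01_13_1 & 1_04_02_0\ \ 1_04_12_1 & 3_02_01_0\ \ 3_02_11_1\\
\text{(7 times)} & 2_13_04_1\ \ 2_13_14_0 & 4_11_03_1\ \ 4_11_13_0 & 1_14_02_1\ \ 1_14_12_0
 & 3_12_01_1\ \ 3_12_11_0\\ \hline
\end{array}
\]
Each of the ten symbols occurs seven times, but the cells off the diagonal use only five of their seven
places.
\end{example}

\subsection{Spreading blocks}

Wilson~\cite{Wilson} showed how to turn a design of prime power index $q$ into a group divisible design of
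index one, by replacing each point with a vector space over $\F_q$. The method, often called
{\em block spreading}, was developed further by Blanchard~\cite{Blanchard}. The next lemma is Wilson's
construction, together with the observation that it applies to packings and respects resolution classes.

\begin{lemma} \label{spread}
Let $q$ be a prime power, and suppose that there exists a $(g,q,f)$-template. Then for every integer
$d\ge 8g$ there exists a $(gq^d,1,fq^{d-1})$-template.
\end{lemma}

\begin{proof}
Number the points of the given template so that $X=\{1,\ldots,N\}$, where $N=4g$. Let $V=\F_{q^d}$, let
$\phi:V\to\F_q$ be a nonzero $\F_q$-linear map, and let $H$ be its kernel, so that $|H|=q^{d-1}$.

We first choose distinct $\theta_1,\ldots,\theta_N\in V$, one at a time, so that for each $x$ the elements
$1/(\theta_x-\theta_y)$ with $y<x$ are linearly independent over $\F_q$. For each nonzero vector
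$(c_y)\in\F_q^{x-1}$, the rational function $\sum_{y<x}c_y/(T-\theta_y)$ has a pole and so is nonzero. Its
numerator has degree less than $N$, so it has fewer than $N$ zeros. All these zeros, together with the
earlier $\theta_y$, rule out fewer than $Nq^N\le q^{2N}\le|V|$ elements. Hence $\theta_x$ can be chosen.

For $y<x$, define an $\F_q$-linear functional on $V$ by
\[
\phi_{xy}(w)=\phi\left(\frac{w}{\theta_x-\theta_y}\right).
\]
The functional $w\mapsto\phi(cw)$ is zero only when $c=0$. So for fixed $x$, the functionals $\phi_{xy}$
with $y<x$ are linearly independent, and their values can be prescribed simultaneously.

For each pair $y<x$, give the blocks $B$ through $x$ and $y$ distinct labels $\ell_{xy}(B)\in\F_q$. This is
possible because the index is $q$, and every label is used if the pair is saturated. For each block $B$,
choose elements $a_B(x)\in V$ for $x\in B$, in increasing order of $x$, so that
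\begin{equation} \label{labels}
\phi_{xy}\bigl(a_B(x)-a_B(y)\bigr)=\ell_{xy}(B)\qquad\text{for all $y\in B$ with $y<x$.}
\end{equation}
At each step this only prescribes the values of some of the $\phi_{xy}$ at $a_B(x)$, so the choice can be
made.

The new template has point set $X\times V$, with parts $R\times V$, $C\times V$ and $P\times V$. It has one
block
\[
L(B,h,z)=\{\,(x,\ a_B(x)+\theta_xh+z) : x\in B\,\}
\]
for each old block $B$, each $h\in H$ and each $z\in V$. Property (T1) is inherited. For fixed $B$ and $h$,
these blocks partition $B\times V$. So each old resolution class gives one new resolution class for every
$h\in H$, and (T3) holds with $fq^{d-1}$ classes.

Two points with the same first coordinate lie in no block. Points $(x,u)$ and $(y,w)$ with $y<x$ both lie in
$L(B,h,z)$ exactly when $x,y\in B$ and
\[
h=\frac{(u-w)-\bigl(a_B(x)-a_B(y)\bigr)}{\theta_x-\theta_y},\qquad z=u-a_B(x)-\theta_xh.
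\]
Thus $B$ determines $h$ and $z$. By~\eqref{labels}, this $h$ belongs to $H$ if and only if
$\ell_{xy}(B)=\phi_{xy}(u-w)$. At most one block $B$ has this label, and exactly one does if $\{x,y\}$ is
saturated. Hence the new blocks form a packing of index one that satisfies (T2).
\end{proof}

\section{GHDs across the whole spectrum}

We now combine the three lemmas. Theorem~\ref{old} follows from the next result on taking $p=2$ and $n=2m$,
with $m$ a large odd integer.

\begin{theorem} \label{main}
Let $p$ be a prime and let $\varepsilon>0$. For every sufficiently large integer $n$ and every
$\pi\in[0,1/3]$, there exists a $\ghd^*(p^n,v)$ whose proportion $\pi_0$ of empty cells in each row and
column satisfies $|\pi-\pi_0|<\varepsilon$.
\end{theorem}

\begin{proof}
Fix a power $q=p^b$ with $q\ge\max\{5,3/\varepsilon\}$, and suppose that $n\ge b(8q^2+1)$. Write $n=a+bd$
with $b\le a<2b$, and put $g=p^a$. Then $q\le g<q^2$ and $d\ge 8q^2>8g$. Let $j=\lfloor \pi q/2\rfloor$, so
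that $0\le 6j\le q$.

Lemma~\ref{exchange} gives a $(g,q,f)$-template with $f=gq-6j(g-1)$. Lemmas~\ref{spread}
and~\ref{complete} turn it into a $\ghd^*(s,v)$ with
\[
s=gq^d=p^n,\qquad v=2s+fq^{d-1}=3s-6j(g-1)q^{d-1}.
\]
Its proportion of empty cells is
\[
\pi_0=1-\frac{v}{3s}=\frac{2j}{q}\left(1-\frac1g\right),
\]
and therefore
\[
0\le\pi-\pi_0=\left(\pi-\frac{2j}{q}\right)+\frac{2j}{qg}<\frac2q+\frac1{3g}<\frac3q\le\varepsilon.
\qedhere
\]
\end{proof}

\section{Conclusion}

Theorem~\ref{main} shows that the proportions of empty cells in generalized Howell designs with block size
three are dense in the whole admissible interval, as asked in~\cite[Section 6]{ABBDM}. We note that the
longer interval can also be reached with the affine plane construction of~\cite{ABBDM}, by using only
DRNKTSs and MOLS as ingredients. That route still depends on the existence theorem of~\cite{ACCLWW}. The
advantage of the present proof is that no design near the empty end of the spectrum has to be known
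beforehand, since all the empty cells come from exchanging six pairs for four triples.

The cost is in the size of the arrays. For a given $\varepsilon$, our sides are much larger than those
of~\cite{ABBDM}. Moreover, the number of empty cells in a row of our designs is a multiple of
$2(g-1)q^{d-1}$, whereas the intermediate lemmas of~\cite{ABBDM} give consecutive values. Neither point
affects Theorem~\ref{old}, but deciding the existence of a $\ghd(s,v)$ for each individual admissible pair
$(s,v)$ would require further ideas.

\end{document}
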